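\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{A short proof of Quiroz's theorem on clique immersions\\ and forbidden subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ and $H$ have independence number at most~2, where $G$ has $n$ vertices and $H$ has at most four. Quiroz proved that if $G$ has no induced copy of $H$, then it contains a strong immersion of $K_{\lceil n/2\rceil}$. We give a short proof from first principles. It rests on one degree inequality in the complement of a smallest counterexample and one explicit immersion, and it also covers several graphs $H$ on five vertices. The same explicit immersion shortens the proof of Quiroz's companion theorem on graphs without short holes.
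\end{abstract}

\section{Introduction}

Our graphs are finite and simple. A graph is \emph{$H$-free} if none of its induced subgraphs is a copy of $H$, and its \emph{holes} are its induced cycles other than triangles. We write $\overline G$, $\alpha(G)$, $\omega(G)$ and $\chi(G)$ for the complement, independence number, clique number and chromatic number of $G$. The path on $r$ vertices is $P_r$, and $+$ denotes disjoint union.

Graphs with $\alpha(G)\le 2$ have long been a test case for Hadwiger's conjecture that $K_{\chi(G)}$ is always a minor of $G$. Plummer, Stiebitz and Toft~\cite{PST} verified it for those which are also $H$-free, where $H$ is any graph on at most four vertices with $\alpha(H)\le 2$. Our subject is the counterpart of their theorem for immersions. An \emph{immersion} of $K_t$ in $G$ consists of $t$ \emph{branch vertices} and a path between each two of them, such that
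\begin{enumerate}[(I)]
\item no edge lies on two of the paths, and
\item no path has a branch vertex in its interior.
\end{enumerate}
We write $G\succcurlyeq K_t$ when one exists. These immersions are often called \emph{strong}, and those required to satisfy only (I) are called \emph{weak}.

\begin{conjecture}[Lescure and Meyniel~\cite{LM}]\label{conj}
We have $G\succcurlyeq K_{\chi(G)}$ for all graphs $G$.
\end{conjecture}

For $n$-vertex graphs with $\alpha(G)\le 2$, an argument of Vergara~\cite{V} reduces the conjecture to finding an immersion of $K_{\lceil n/2\rceil}$. She found one of $K_{\lceil n/3\rceil}$, and Gauthier, Le and Wollan~\cite{GLW} found one of $K_{2\lfloor n/5\rfloor}$. Quiroz reached the conjectured order under the hypothesis of Plummer, Stiebitz and Toft.

\begin{theorem}[Quiroz~\cite{Q}]\label{main}
Let $H$ be a graph on at most four vertices with $\alpha(H)\le 2$. Every $H$-free graph $G$ on $n$ vertices with $\alpha(G)\le 2$ satisfies $G\succcurlyeq K_{\lceil n/2\rceil}$.
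\end{theorem}

The proof in~\cite{Q} starts from the case $H=C_4$. It continues through three lemmas, each of which deletes four vertices and then attaches two of them to an immersion in the remaining graph. Two further cases are treated separately, one by means of the Ramsey number $R(3,4)$.

More recently, Dahlke~\cite{Da} proved the weak form of Conjecture~\ref{conj} for all graphs with $\alpha(G)\le 2$, and Deng and Wu~\cite{DW} proved the strong form for these graphs. Their theorem contains Theorem~\ref{main}. Its proof is considerably more involved, and uses the Gallai--Edmonds decomposition, Tan's stable partitions and a theorem of Borodin, Kostochka and Woodall.

We give a short proof of Theorem~\ref{main} that uses no outside results. A smallest counterexample has $2k+1$ vertices for some $k$, and in its complement the degrees of the ends of each edge sum to at least $k+3$. Parity then gives an induced $K_{1,4}$ in the complement, and counting gives an induced $C_4$. A shortest odd cycle gives an induced $P_5$ and an induced $P_4+K_1$, unless the desired immersion can be written down directly. Between them, these four graphs contain every possible $\overline H$.

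The immersion that we write down also yields the other principal result of~\cite{Q}, without the induction on the length of a cycle used there.

\begin{theorem}[Quiroz~\cite{Q}]\label{holes}
If $\alpha(G)\ge 2$ and $G$ has no hole of length at most $2\alpha(G)$, then $G\succcurlyeq K_{\chi(G)}$.
\end{theorem}

Several ingredients come from earlier work, although we prove them all here. The routing behind the degree inequality is due to Vergara~\cite[Section 4.2]{V}. The sharp count is equivalent to one of Bustamante~\cite[Appendix A]{B}, who combines it with parity and shortest odd cycles to treat graphs on 7, 9 and 12 vertices. The alternating paths in Lemma~\ref{ring} are those of~\cite[Lemma 2.1]{Q}. Our treatment of the five-cycle follows the familiar description of triangle-free $2K_2$-free graphs (see~\cite{CGTT}), and the structure used for Theorem~\ref{holes} is due to Song and Thomas~\cite{ST}. Our contribution is to show that the degree inequality, which comes from attaching just one branch vertex, can replace all three extension lemmas of~\cite{Q} and both separate cases.

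Section~\ref{secholes} constructs the explicit immersion and derives Theorem~\ref{holes}. Section~\ref{secfour} contains the main argument, which needs only Lemma~\ref{ring} from Section~\ref{secholes}. In Section~\ref{secmain} we read off Theorem~\ref{main} and its version for $K_{\chi(G)}$.

\section{Proof of Theorem~\ref{holes}}\label{secholes}

A \emph{cycle of cliques} in $G$ is a sequence $B_1,\dots,B_\ell$ of disjoint non-empty vertex sets, called \emph{bags}, such that $B_i\cup B_{i+1}$ is a clique for every $i$ modulo $\ell$. It is \emph{induced} if no edge joins two non-consecutive bags. We always rotate the indices so that $B_1$ is a smallest bag.

\begin{lemma}\label{ring}
Let $B_1,\dots,B_\ell$ be a cycle of cliques in $G$, with $\ell\ge5$ odd. Then $G\succcurlyeq K_{|B_1|+|B_2|+|B_j|}$ for some $j\in\{3,5,\dots,\ell\}$.
\end{lemma}

\begin{proof}
Let $B_j$ be a smallest bag among $B_3,B_5,\dots,B_\ell$, and list the vertices of each $B_i$ as $b_i^1,b_i^2,\dots$. As branch vertices take $B_1\cup B_2$ and the first $|B_j|$ vertices of $B_3$. For $r\le|B_j|$ and $s\le|B_1|$, join $b_3^r$ to $b_1^s$ by the path
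\[
b_3^r\; b_4^s\; b_5^r\;\cdots\; b_{\ell-1}^s\; b_\ell^r\; b_1^s .
\]
These vertices exist by the choice of $B_1$ and $B_j$. The interior of the path lies in $B_4\cup\dots\cup B_\ell$, and each of its edges determines both $r$ and $s$, so the paths are edge-disjoint. All other pairs of branch vertices are joined by single edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{holes}]
A graph without holes has $\chi=\omega$ (see~\cite{Di}), so we may assume that $G$ has a hole. Every hole has length exactly $\ell:=2\alpha(G)+1\ge5$, since a longer one would contain $\alpha(G)+1$ independent vertices.

We first show that a vertex $u$ outside a hole $C$ is adjacent either to all of $C$ or to exactly three consecutive vertices of $C$. Suppose that $u$ has a non-neighbour on $C$, and let $P$ be a maximal path in $C$ consisting of non-neighbours of $u$. Then $|V(P)|\le\ell-3$, as otherwise $u$ and alternate vertices of $P$ would give $\alpha(G)+1$ independent vertices. So the ends $x,z$ of the path $C-P$ are distinct non-adjacent neighbours of $u$, and $V(P)\cup\{x,u,z\}$ induces a hole. This hole has length $\ell$, so $C-P$ is a three-vertex path $xyz$. Finally, $u$ is adjacent to $y$ because $G$ is $C_4$-free.

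Choose an induced cycle of cliques $B_1,\dots,B_\ell$ whose union $A$ is maximal, and let $u\notin A$. Picking one vertex from each bag gives a hole, on which $u$ has $3$ or $\ell$ neighbours. Changing one picked vertex changes this number by at most one, and hence not at all. Thus $u$ is adjacent to all or none of each bag. If it were adjacent to just three consecutive bags, we could add it to the middle one. So every vertex outside $A$ is adjacent to all of $A$, and these vertices form a clique because $G$ is $C_4$-free. Each of them adds one colour and one branch vertex, so it suffices to prove the conclusion for $G[A]$.

Take $j$ from Lemma~\ref{ring} and put $t:=\max\{\omega(G[A]),\,|B_1|+|B_2|+|B_j|\}$. Then $G[A]\succcurlyeq K_t$, and it remains to colour $G[A]$ with $t$ colours. Give distinct colours to the vertices of $B_1\cup B_2\cup B_j$. Each of the sequences
\[
B_2,B_3,\dots,B_j\qquad\text{and}\qquad B_j,\dots,B_\ell,B_1
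\]
has an even number of bags. For each sequence separately, order the $t$ colours so that those of its first bag come first and those of its last bag come last. Colour its bags alternately with initial and final segments of this order. This agrees with the colours already given, and consecutive bags get disjoint segments because together they have at most $t$ vertices.
\end{proof}

\section{Excluding one of four graphs from the complement}\label{secfour}

In this section $\alpha(G)\le2$ and $F:=\overline G$, so $F$ is triangle-free. \emph{Neighbourhoods $N(v)$ and degrees $d(v)$ are taken in $F$.} Each $N(v)$ is independent in $F$, and so is a clique of $G$.

\begin{lemma}\label{degree}
Suppose that $G$ has $2k+1$ vertices and no immersion of $K_{k+1}$. If $xy\in E(F)$ and $G-x-y\succcurlyeq K_k$, then $d(x)+d(y)\ge k+3$.
\end{lemma}

\begin{proof}
Let $M$ be the set of branch vertices of an immersion of $K_k$ in $G-x-y$, and let $Q$ consist of the other $k-1$ vertices of that graph. Put
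\[
X:=M\cap N(x),\qquad Y:=M\cap N(y),\qquad Z:=Q\setminus(N(x)\cup N(y)).
\]
Suppose that $|X|\le|Z|$, and choose distinct vertices $z_u\in Z$ for $u\in X$. Each $u\in X$ is adjacent to $y$ in $G$, since both lie in $N(x)$. So in $G$ we can join $x$ to each $u\in X$ by the path $x\,z_u\,y\,u$, and to each vertex of $M\setminus X$ by an edge. These paths are edge-disjoint and their interiors avoid $M\cup\{x\}$. All their edges meet $\{x,y\}$, so none was used before. This gives $G\succcurlyeq K_{k+1}$, a contradiction.

Hence $|X|\ge|Z|+1$, and by symmetry $|Y|\ge|Z|+1$. Therefore
\[
d(x)+d(y)\ \ge\ 2+|X|+|Y|+(k-1-|Z|)\ \ge\ k+3.\qedhere
\]
\end{proof}

\begin{theorem}\label{four}
Let $J$ be one of $K_{1,4}$, $C_4$, $P_5$ and $P_4+K_1$. If $G$ has $n$ vertices, $\alpha(G)\le2$ and $\overline G$ is $J$-free, then $G\succcurlyeq K_{\lceil n/2\rceil}$.
\end{theorem}

\begin{proof}
Let $G$ be a counterexample with $n$ minimum. The hypotheses pass to induced subgraphs, so $n$ is odd, say $n=2k+1$. Thus $G$ has no immersion of $K_{k+1}$, while deleting any one or two vertices leaves a graph with an immersion of $K_k$.

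Cliques of $G$ have at most $k$ vertices, so $F$ is not bipartite and has maximum degree at most $k$. Also $F$ has no isolated vertex $x$, since $x$ could be added as a branch vertex to an immersion of $K_k$ in $G-x$. By Lemma~\ref{degree},
\begin{equation}\label{sum}
d(x)+d(y)\ge k+3\qquad\text{for every }xy\in E(F).
\end{equation}
It follows that all degrees are at least 3. As the ends of an edge have disjoint neighbourhoods, every component of $F$ has at least $k+3$ vertices, and so $F$ is connected. We reach a contradiction by finding all four graphs as induced subgraphs of $F$.

\medskip\noindent\emph{The graph $K_{1,4}$.}
Since $n$ is odd, some vertex $v$ has even degree $d$, and then $4\le d\le k$. Together with any four of its neighbours, $v$ induces $K_{1,4}$.

\medskip\noindent\emph{The graph $C_4$.}
By~\eqref{sum}, each vertex of $N(v)$ has at least $k+2-d$ neighbours among the $2k-d$ vertices outside $N(v)\cup\{v\}$. Since
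\[
d(k+2-d)=2k+(d-2)(k-d)>2k-d,
\]
two vertices of $N(v)$ have a common neighbour other than $v$. This gives a four-cycle, which is induced because $F$ is triangle-free.

\medskip\noindent\emph{The graphs $P_5$ and $P_4+K_1$.}
Let $C$ be a shortest odd cycle of $F$; it is induced. If its length is at least 7, it contains an induced $P_6$, and hence both graphs. So let $C=c_1c_2c_3c_4c_5$, with indices modulo~5. Every vertex of $F$ has at most two neighbours on $C$, and never two consecutive ones. The set $U\supseteq V(C)$ of vertices with exactly two is therefore partitioned by the five non-empty sets
\[
B_i:=N(c_{2i})\cap N(c_{2i+2}).
\]
These form a cycle of cliques in $G$, because $B_i\cup B_{i+1}\subseteq N(c_{2i+2})$. The three bags counted in Lemma~\ref{ring} have at most $k$ vertices in total. The other two bags are consecutive, so they form a clique of $G$ and also have at most $k$ vertices in total. Thus $|U|\le 2k<n$.

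As $F$ is connected, some $u\notin U$ has a neighbour $w\in U$, say $w\in B_i$. The vertex $u$ has at most one neighbour on $C$. If it has none, replace $c_{2i+1}$ by $w$ in $C$. In either case we have an induced five-cycle on which $u$ has exactly one neighbour. Relabel this cycle so that the neighbour is $c_5$. Then $u\,c_5\,c_1\,c_2\,c_3$ is an induced $P_5$, and $\{c_1,c_2,c_3,c_4,u\}$ induces $P_4+K_1$.
\end{proof}

The case $J=P_5$ is the theorem on house-free graphs in~\cite{Q}, and $J=P_4+K_1$ is the gem-free case, due to Deng, Chang and Liu (see~\cite{DW}). The same proof recovers the remaining five-vertex result of~\cite{Q}, on the one-wall house, for which $J$ is a four-cycle with a pendant edge. Indeed, extend the four-cycle found above to a maximal complete bipartite subgraph of $F$, with sides $S$ and $T$. Since $F$ is connected and not bipartite, some vertex $u\notin S\cup T$ has a neighbour in one side, say $s\in S$. Then $u$ has no neighbour in $T$, and by maximality it has a non-neighbour $s'\in S$. Now $u,s,s'$ and two vertices of $T$ induce $J$.

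\section{Proof of Theorem~\ref{main}}\label{secmain}

\begin{proof}[Proof of Theorem~\ref{main}]
The graph $\overline H$ is triangle-free. After adding isolated vertices if necessary, it becomes one of the seven triangle-free graphs on four vertices. Each of these is an induced subgraph of a graph $J$ from Theorem~\ref{four}:
\[
\begin{array}{c|c|c|c|c}
\text{four-vertex graph} & 4K_1,\ \ K_{1,3} & C_4 & 2K_2 & P_4,\ \ P_3+K_1,\ \ K_2+2K_1\\ \hline
J & K_{1,4} & C_4 & P_5 & P_4+K_1
\end{array}
\]
Since $\overline G$ is $\overline H$-free, it is $J$-free, and Theorem~\ref{four} applies.
\end{proof}

The abstract of~\cite{Q} states the result in terms of the chromatic number. That form follows by Vergara's reduction~\cite{V}, which we include for completeness. It uses a theorem of Gallai~\cite{G}: if $\overline G$ is connected and $\chi(G-v)<\chi(G)$ for every vertex $v$, then $|V(G)|\ge2\chi(G)-1$.

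\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, we have $G\succcurlyeq K_{\chi(G)}$.
\end{corollary}

\begin{proof}
We use induction on $n$. If $\chi(G-v)=\chi(G)$ for some $v$, apply induction to $G-v$. If $\overline G$ is disconnected, then $G$ consists of two smaller induced subgraphs $G_1,G_2$ and all edges between them. Those edges combine immersions of $K_{\chi(G_1)}$ and $K_{\chi(G_2)}$ into an immersion of a clique of order $\chi(G_1)+\chi(G_2)=\chi(G)$. Otherwise Gallai's theorem gives $\chi(G)\le\lceil n/2\rceil$, and Theorem~\ref{main} applies.
\end{proof}

\end{document}
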